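\documentclass[twocolumn,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\newcommand{\br}{{\bf r}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bM}{{\bf m}}
\newcommand{\bd}{{\bm\delta}}
\newcommand{\ex}{\hat{\bf e}_x}
\newcommand{\ey}{\hat{\bf e}_y}
\newcommand{\ez}{\hat{\bf e}_z}
\begin{document}

\title{Uniform synthetic flux on the honeycomb lattice with a single laser frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a uniform synthetic magnetic flux of any value can be imposed on two-electron atoms in a state-dependent honeycomb lattice by light of a single frequency, with no superlattice, tilt or periodic modulation. Two standing waves, that is four beams, drive two complementary families of links. Their selectivity follows from parity and does not depend on the shape of the Wannier functions. One angle sets the flux and one intensity ratio sets the hopping imbalance. We prove that four beams is the minimum for a monochromatic scheme, unless the flux per cell is $0$, $1/2$ or $\pm1/3$ of a quantum, and we give three-beam configurations for the nonzero exceptions. A third standing wave and a suitable choice of polarizations cancel the modulation of the site energies at second order in the field. The Hamiltonian is static in the rotating frame, so the population of the excited bands of a repulsive gas stays bounded at all times.
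\end{abstract}

\maketitle

\section{Introduction}
\label{in}

Ultracold atoms in optical lattices now give access to much of the physics of electrons in crystals. Movable Dirac points~\cite{tarruell}, Chern bands~\cite{jotzu,aidelsburger15} and a two-particle Laughlin state~\cite{leonard} have all been observed; see~\cite{goldman,wang} for reviews.

A central target is the Harper model~\cite{harper,hofstadter,rammal}, in which every cell of the lattice is pierced by the same flux. Following Jaksch and Zoller~\cite{jaksch}, one can trap two internal states on two sublattices and let a laser imprint its phase on the hops between them. The difficulty is that this phase is tied to the change of internal state and not to the direction of motion, so a single beam gives no net flux. The known remedies give different links different resonance frequencies. They use a tilt~\cite{jaksch}, a superlattice and three frequencies~\cite{gerbier}, or a third internal state~\cite{mueller}. For the honeycomb lattice, G\'orecka, Gr\'emaud and Miniatura~\cite{gorecka} use an extra standing wave that lifts every other row of sites, together with four coupling beams at four frequencies.

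Experiments with a single internal state also rely on energy offsets, which they bridge by a periodic drive~\cite{aidelsburger13,miyake,aidelsburger15}, and so do recent proposals for patterned fluxes~\cite{datta}. Such a drive can heat an interacting gas~\cite{reitter}. Static alternatives have other restrictions. Optical flux lattices~\cite{cooper,nascimbene,sommer} carry an integer flux per cell, fixed by the topology of the dressed state. Synthetic dimensions~\cite{celi} give strips whose width is the number of internal states. The laser-coupled honeycomb lattices of~\cite{alba,anisimovas} realize Haldane-like models with no net flux.

The purpose of this work is to obtain the Harper model at any flux with two internal states, one frequency and no energy offsets. To our knowledge no earlier scheme does this. We keep the lattice of~\cite{gorecka} and distinguish the links by their position in the coupling field. The idea of addressing alternate links with standing waves is due to Aidelsburger {\it et al.}~\cite{aidelsburger15}, who combined it with a superlattice and a two-frequency drive. The parity of standing-wave couplings is also what fixes the hopping signs in optical Raman lattices~\cite{liu}. What is new here is that the offsets can be removed altogether, that the number of beams can be made provably minimal, and that the light-shift pattern inherent to a monochromatic field can be cancelled.

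The paper is organized as follows. Section~\ref{lattice} recalls the lattice and its symmetries. Section~\ref{uni} contains the main results: the lower bound on the number of beams, the four-beam configuration that attains it, and the cancellation of the light shifts. Section~\ref{three} treats staggered fluxes and the exceptional uniform fluxes. Section~\ref{harpermodel} discusses the resulting Harper model and the limitations of the scheme, and Section~\ref{sum} concludes.

\section{State-dependent honeycomb lattice}
\label{lattice}

\subsection{Trapping potentials}

As in~\cite{gerbier,gorecka}, we consider the states $|g\rangle={}^1\!S_0$ and $|e\rangle={}^3\!P_0$ of $^{174}$Yb. The transition wavelength is $\lambda_0=2\pi/k_0=0.578\,\mu$m and the anti-magic wavelength is $\lambda_{am}=1.12\,\mu$m. We define
\begin{equation}
\kappa=\frac{2\pi}{\lambda_{am}},\quad K=\sqrt3\,\kappa,\quad d=\frac{\pi}{\kappa},\quad \ell=\frac{2\pi}{K},
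\end{equation}
so that $k_0\approx1.94\,\kappa$. Up to constants, the magic honeycomb lattice and the anti-magic standing wave of~\cite{gorecka} produce
\begin{align}
V_{g,e}={}&V_0\,[3+4\cos\kappa x\cos Ky+2\cos2\kappa x]\nonumber\\
&\pm\tfrac12V_1\sin2\kappa x .
\label{pot}
\end{align}
A tight even potential $U(z)$ confines the atoms to the plane, and we write $h_{g,e}={\bf p}^2/2M+V_{g,e}+U$.

The Bravais lattice $\Lambda$ is generated by
\begin{equation}
\bu_1=(0,-\ell),\quad \bu_2=(-d,\tfrac{\ell}{2}),\quad \bu_3=(d,\tfrac{\ell}{2}),
\end{equation}
whose sum is zero. Its points are the centers of the hexagons. The $|g\rangle$-sites are at $(-\xi,\ell/2)+\Lambda$ and the $|e\rangle$-sites at $(\xi,\ell/2)+\Lambda$. Here $d/4<\xi<d/3$, and $\xi\approx0.29\,d$ for $V_1=3V_0$.

There are three types of links, $a=1,2,3$. Those of type $a$ have their midpoints $\bM$ in $\Lambda+\bu_a/2$. The vector from the $|g\rangle$-site to the $|e\rangle$-site is ${\bf c}_1=(2\xi,0)$ for the horizontal links and ${\bf c}_{2,3}=(2\xi-d,\mp\ell/2)$ for the slanted ones. With $n$ an integer, the midpoints are
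\begin{subequations}
\label{mid}
\begin{align}
a=1:&\quad x_m=nd,\quad y_m\in\tfrac{n+1}{2}\,\ell+\ell\mathbb Z,\\
a=2,3:&\quad x_m=(n+\tfrac12)d,\quad y_m\in\tfrac{\ell}{4}+\tfrac{\ell}{2}\mathbb Z .
\end{align}
\end{subequations}

\subsection{Parity of the overlaps}

We work in the tight-binding regime of~\cite{gorecka}. The lowest bands of $h_g$ and $h_e$ are narrow, have a common energy $E_0$, and lie a gap $\Delta$ below the other bands. Matrix elements between sites that are not nearest neighbors are neglected.

The potentials are even in $y$ and satisfy $V_e(x,y)=V_g(-x,y)$. The Wannier functions, each measured from its own site, can therefore be chosen real and even in $y$ and $z$, with $w_e(\br)=w_g(-\br)$. Consider the overlap densities
\begin{equation}
\rho_a(\br)=w_e(\br-{\bf c}_a/2)\,w_g(\br+{\bf c}_a/2).
\end{equation}
The symmetries of $w_{g,e}$ give
\begin{subequations}
\label{par}
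\begin{align}
&\rho_a(x,y,z)=\rho_a(x,y,-z)=\rho_a(-x,-y,z),\label{par1}\\
&\rho_1(x,y,z)=\rho_1(x,-y,z)=\rho_1(-x,y,z),\label{par2}\\
&\rho_3(x,y,z)=\rho_2(x,-y,z).\label{par3}
\end{align}
\end{subequations}
In particular the form factors $F_a(\bk)=\int d^3r\,\rho_a\,e^{i\bk\cdot\br}$ are real.

For estimates we use the harmonic approximation, in which $|w_g|^2$ is a Gaussian with variances $\sigma_i^2$, $i=x,y,z$. Then
\begin{equation}
F_a(\bk)=I_a\,e^{-\sum_ik_i^2\sigma_i^2/2},\qquad I_a=e^{-\sum_ic_{a,i}^2/8\sigma_i^2}.
\label{gauss}
\end{equation}
This approximation is made only where it is mentioned.

\section{Uniform flux with a single frequency}
\label{uni}

\subsection{Laser-induced hopping}

We illuminate the lattice with $N$ plane waves of one and the same frequency, close to resonance. In $^{174}$Yb the transition is opened by a static magnetic field and is driven by the component of the light along that field~\cite{taichenachev}, which we take along $Ox$. We normalize the complex field $\bm{\mathcal E}$ so that the Rabi frequency is
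\begin{equation}
\Omega(\br)=\ex\cdot\bm{\mathcal E}(\br)=\sum_{j=1}^N\Omega_j\,e^{i\bk_j\cdot\br},\qquad|\bk_j|=k_0 .
\end{equation}
In the frame rotating at the laser frequency the Hamiltonian is time independent:
\begin{equation}
H^{(1)}=\begin{pmatrix}h_g+s_g|\bm{\mathcal E}|^2&\hbar\Omega^*/2\\ \hbar\Omega/2&h_e+s_e|\bm{\mathcal E}|^2-\hbar\delta_L\end{pmatrix}.
\label{H1}
\end{equation}
Here $\delta_L$ is a small detuning, and the constants $s_{g,e}$ describe the scalar light shifts due to all other atomic levels.

At first order in the field, the amplitude of the hop $g\to e$ on the link with midpoint $\bM$ is
\begin{align}
J_a(\bM)&=\frac\hbar2\int d^3r\,\rho_a(\br)\,\Omega(\bM+\br)\nonumber\\
&=\frac\hbar2\sum_j\Omega_jF_a(\bk_j)\,e^{i\bk_j\cdot\bM}.
\label{J}
\end{align}
An atom going anticlockwise around the hexagon centered at $\bR$ hops from $g$ to $e$ at the midpoints $\bR+\bu_a/2$, and from $e$ to $g$ at the midpoints $\bR-\bu_a/2$. It collects the phase
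\begin{equation}
\Phi(\bR)=\arg\prod_{a=1}^3\frac{J_a(\bR+\bu_a/2)}{J_a(\bR-\bu_a/2)} .
\label{flux}
\end{equation}
We say that the field {\it realizes the Harper model with flux} $\alpha$ if $|J_a(\bM)|$ is nonzero and depends only on $a$, and if $\Phi(\bR)=2\pi\alpha$ modulo $2\pi$ for every $\bR$. Only $\alpha$ modulo one is meaningful.

\subsection{Three beams are too few}
\label{bound}

A single beam gives $\Phi=\bk\cdot\sum_a\bu_a=0$, as observed in~\cite{gorecka}. We extend this observation as follows.

{\it Suppose that none of the form factors $F_a(\bk_j)$ vanishes, as is always the case in Eq.~\eqref{gauss}. If one or two beams realize the Harper model, then $\alpha=0$. If three beams do, then $\alpha$ is $0$, $1/2$ or $\pm1/3$.}

To prove this, write $\bk\equiv\bk'$ when $e^{i(\bk-\bk')\cdot\bR}=1$ for all $\bR\in\Lambda$, and group the beams into classes accordingly. With one representative $\bk_\nu$ per class,
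\begin{equation}
J_a(\bR+\bu_a/2)=\sum_\nu A^a_\nu\,e^{i\bk_\nu\cdot\bR}.
\end{equation}
If the class $\nu$ contains a single beam, then
\begin{equation}
A^a_\nu=\tfrac\hbar2\,\Omega_\nu F_a(\bk_\nu)\,e^{i\bk_\nu\cdot\bu_a/2}\neq0\quad\text{for all }a.
\label{single}
\end{equation}
Inequivalent plane waves are linearly independent on $\Lambda$. Hence $|J_a|$ is constant if and only if
\begin{equation}
\sum_{\bk_\mu-\bk_\nu\equiv\bd}A^a_\mu A^{a*}_\nu=0\quad\text{for every }\bd\not\equiv0 .
\label{auto}
\end{equation}

We shall use two elementary facts.

(i) Suppose that all classes differ by multiples of a vector $\bd$ of order $p$, meaning that $p$ is the least positive integer with $p\bd\equiv0$. Define $s(\bR)$ modulo $p$ by $\bd\cdot\bR=2\pi s/p$. Then $J_a(\bR+\bu_a/2)=e^{i\bk_1\cdot\bR}j_a(s)$ for some functions $j_a$. If the moduli are constant, Eq.~\eqref{flux} becomes
\begin{equation}
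e^{i\Phi}=\prod_a\frac{j_a(s)}{j_a(s-s(\bu_a))}.
\end{equation}
The product of the right-hand side over the $p$ values of $s$ is one. A uniform flux thus obeys $p\alpha\in\mathbb Z$.

(ii) Suppose that $2{\bf v}\equiv0$ and that $e^{i{\bf v}\cdot\bu_a}$ does not depend on $a$. This common value is $\pm1$, and its cube is one because $\sum_a\bu_a=0$. Hence ${\bf v}\equiv0$.

{\it One class.} Fact (i) with $p=1$ gives $\alpha=0$.

{\it Two classes.} Let $\bd=\bk_2-\bk_1$. As $N\le3$, one of the classes, say the first, contains a single beam. If $2\bd\not\equiv0$, Eq.~\eqref{auto} reads $A_2^aA_1^{a*}=0$. By Eq.~\eqref{single}, $A_2^a=0$ for all $a$, and we are back to one class. If $2\bd\equiv0$, fact (i) gives $\alpha=0$ or $1/2$.

This last case cannot occur for $N=2$. Indeed Eq.~\eqref{auto} then makes $A_2^aA_1^{a*}$ purely imaginary. By Eq.~\eqref{single}, $(\Omega_2\Omega_1^*)^2e^{i\bd\cdot\bu_a}$ is negative for all $a$. Fact (ii) then gives $\bd\equiv0$, a contradiction.

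{\it Three classes.} Each class contains one beam, so no $A^a_\nu$ vanishes. By Eq.~\eqref{auto}, each of the six differences $\bk_\mu-\bk_\nu$ must be equivalent to another one. This happens either because that difference has order two, or because the three classes form an arithmetic progression.

If there is no progression, all differences have order two, and ${\rm Re}(A^a_\mu A_\nu^{a*})=0$ for the three pairs. This is impossible, since three nonzero vectors of a plane cannot be mutually orthogonal.

We may therefore label the beams $-,\circ,+$, with $\bd=\bk_+-\bk_\circ\equiv\bk_\circ-\bk_-$ and $2\bd\not\equiv0$. The difference $2\bd$ must be equivalent to $-\bd$ or to $-2\bd$, so $\bd$ has order three or four. Order three gives $3\alpha\in\mathbb Z$ by fact (i). For order four, put $z_\pm=A^a_\pm/A^a_\circ$. Equation~\eqref{auto} at $\bd$ and at $2\bd$ reads
\begin{equation}
z_++z_-^*=0,\qquad{\rm Re}(z_+z_-^*)=0 .
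\end{equation}
So $z_+^2$ is purely imaginary and $z_+^4<0$. By Eq.~\eqref{single}, $(\Omega_+/\Omega_\circ)^4e^{2i\bd\cdot\bu_a}$ is negative for all $a$. Fact (ii) with ${\bf v}=2\bd$ gives $2\bd\equiv0$, a contradiction. This completes the proof.

\subsection{Four beams will do}
\label{four}

The proof shows what is missing: a class needs two beams if it is to avoid some of the links. We therefore use two pairs of beams, with wave vectors $(\pm\kappa,0,k_\perp)$ and $(\pm\kappa,q,k')$, where
\begin{equation}
k_\perp=\sqrt{k_0^2-\kappa^2},\quad q=k_\perp\sin\beta,\quad k'=k_\perp\cos\beta .
\end{equation}
The second pair is the first one rotated by the angle $\beta$ about $Ox$. Each pair forms a standing wave along $Ox$ with the same period as the anti-magic one. We position them so that $\Omega=\Omega_hf_h+\Omega_sf_s$, with
\begin{subequations}
\label{field}
\begin{align}
f_h&=\cos\kappa x\;e^{ik_\perp z},\label{fh}\\
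f_s&=\sin\kappa x\;e^{i(qy+k'z)}.\label{fs}
\end{align}
\end{subequations}

On a horizontal link, Eq.~\eqref{mid} gives $\sin\kappa(x_m+x)=(-1)^n\sin\kappa x$. This is odd in $x$, while $\rho_1$ is even in $x$ by Eq.~\eqref{par2}. So $f_s$ does not contribute to Eq.~\eqref{J}.

On a slanted link, $\cos\kappa(x_m+x)=-(-1)^n\sin\kappa x$. This is odd under $(x,y)\to(-x,-y)$, while $\rho_{2,3}$ is even by Eq.~\eqref{par1}. So $f_h$ does not contribute. It is essential here that $f_h$ carries no momentum along $Oy$, because $\rho_{2,3}$ is not even in $x$ alone.

The remaining terms give
\begin{subequations}
\label{amp}
\begin{align}
J_1(\bM)&=\tfrac\hbar2(-1)^n\,\Omega_hI_h,\\
J_{2,3}(\bM)&=\tfrac\hbar2(-1)^n\,\Omega_sI_s\,e^{iqy_m},
\end{align}
\end{subequations}
with
\begin{subequations}
\begin{align}
I_h&=\int d^3r\,\rho_1\cos\kappa x\cos k_\perp z,\\
I_s&=\int d^3r\,\rho_2\cos\kappa x\cos qy\cos k'z .
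\end{align}
\end{subequations}
We used Eq.~\eqref{par1} to drop the sines, and Eq.~\eqref{par3} to see that both slanted links have the same $I_s$. We assume that $I_h$ and $I_s$ are nonzero; both are positive in the harmonic approximation.

The moduli in Eq.~\eqref{amp} are constant. In Eq.~\eqref{flux} the two horizontal links cancel, and the signs of the four slanted links cancel in pairs. What remains is the same for every hexagon:
\begin{equation}
\Phi=q\,\ey\cdot(\bu_2+\bu_3)=q\ell .
\end{equation}
The four beams thus realize the Harper model with
\begin{equation}
\alpha=\sqrt{\frac{\lambda_{am}^2/\lambda_0^2-1}{3}}\;\sin\beta\approx0.958\,\sin\beta .
\label{alpha}
\end{equation}
The full period $-1/2\le\alpha\le1/2$ is covered for $|\beta|\le31.5^\circ$. Beyond the symmetries~\eqref{par}, nothing has been assumed about the shape of the Wannier functions.

\subsection{Two more beams remove the light shifts}
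\label{shifts}

A monochromatic field has one drawback. The two standing waves interfere at the lattice sites, and this interference does not average out in time. It modulates the site energies at second order in the field. The effect cannot be ignored, because the hopping amplitudes are reduced by small overlaps and the light shifts are not.

Let $G_{g,e}$ be the inverse of $h_{g,e}-E_0$ on the excited bands, and zero on the lowest band. These operators are real, symmetric and invariant under $\Lambda$. Second-order perturbation theory applied to Eq.~\eqref{H1} gives the shifts
\begin{subequations}
\label{second}
\begin{align}
E_g(\bR)&=\langle g_\bR|\,s_g|\bm{\mathcal E}|^2-\tfrac{\hbar^2}{4}\Omega^*G_e\Omega\,|g_\bR\rangle,\\
E_e(\bR)&=\langle e_\bR|\,s_e|\bm{\mathcal E}|^2-\tfrac{\hbar^2}{4}\Omega\,G_g\Omega^*\,|e_\bR\rangle,
\end{align}
\end{subequations}
where $|g_\bR\rangle$ and $|e_\bR\rangle$ are the Wannier orbitals at $\bR+(\mp\xi,\ell/2)$.

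We now add a third standing wave at the same frequency. It has wave vectors $(0,\pm K,k'')$, with $k''=(k_0^2-K^2)^{1/2}\approx0.87\kappa$, and is polarized along $Ox$. Equation~\eqref{fh} is replaced by
\begin{equation}
f_h=\cos\kappa x\;e^{ik_\perp z}+\zeta\cos Ky\;e^{ik''z},
\label{fh2}
\end{equation}
where $\zeta$ is adjustable.

The new term does not affect the flux. On a slanted link $\cos K(y_m+y)=\pm\sin Ky$, which does not contribute by Eq.~\eqref{par1}. On a horizontal link $\cos K(y_m+y)=-(-1)^n\cos Ky$. Equations~\eqref{amp} and~\eqref{alpha} therefore still hold, with
\begin{equation}
I_h=F_1(\kappa,0,k_\perp)-\zeta F_1(0,K,k'').
\label{Ih}
\end{equation}

Next we specify the polarizations. Let $\hat{\bf n}=(0,\sin\beta,\cos\beta)$, $\hat{\bf v}=(0,\cos\beta,-\sin\beta)$ and $\gamma=\kappa/k_\perp$. We take $\bm{\mathcal E}=\Omega_h\bm{\mathcal E}_h+\Omega_s\bm{\mathcal E}_s$, with
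\begin{subequations}
\label{pol}
\begin{align}
\bm{\mathcal E}_h&=f_h\,\ex+\sin\kappa x\;e^{ik_\perp z}\,(\ey-i\gamma\ez),\\
\bm{\mathcal E}_s&=f_s\,\ex+\cos\kappa x\;e^{i(qy+k'z)}\,(\nu\hat{\bf v}+i\gamma\hat{\bf n}).
\end{align}
\end{subequations}
These fields contain only the six wave vectors above. They are divergence free for every complex $\nu$, and $\nu$ does not enter the Rabi frequency. Their scalar product is
\begin{equation}
\bm{\mathcal E}_h^*\cdot\bm{\mathcal E}_s=f_h^*f_s+\tfrac{\eta}{2}\sin2\kappa x\;e^{i[qy+(k'-k_\perp)z]},
\label{cross}
\end{equation}
where
\begin{equation}
\eta=\nu(\cos\beta-i\gamma\sin\beta)+i\gamma\sin\beta-\gamma^2\cos\beta .
\end{equation}
The coefficient of $\nu$ never vanishes, so $\eta$ can take any complex value.

A translation by $\bR=(nd,R_y)\in\Lambda$ multiplies $\bm{\mathcal E}_h$ by $(-1)^n$ and $\bm{\mathcal E}_s$ by $(-1)^ne^{iqR_y}$. In Eq.~\eqref{second}, the terms in $|\Omega_h|^2$ and $|\Omega_s|^2$ are therefore constants $\bar E_{g,e}$. The cross terms on the $|g\rangle$-sites involve only the two numbers
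\begin{equation}
C=\langle g_{\bf 0}|f_h^*G_ef_s|g_{\bf 0}\rangle,\qquad Q=\langle g_{\bf 0}|\bm{\mathcal E}_h^*\cdot\bm{\mathcal E}_s|g_{\bf 0}\rangle .
\end{equation}

The same two numbers govern the $|e\rangle$-sites. The reflection $x\to-x$ exchanges $|g_{\bf 0}\rangle$ with $|e_{\bf 0}\rangle$ and $G_g$ with $G_e$. It preserves $f_h$, and changes the sign of $f_s$ and of the product~\eqref{cross}. Hence $\langle e_{\bf 0}|\bm{\mathcal E}_h^*\cdot\bm{\mathcal E}_s|e_{\bf 0}\rangle=-Q$, and
\begin{equation}
\langle e_{\bf 0}|f_sG_gf_h^*|e_{\bf 0}\rangle=-\langle g_{\bf 0}|f_sG_ef_h^*|g_{\bf 0}\rangle=-C .
\end{equation}
The last step holds because $w_g$ is real and $G_e$ is symmetric. Altogether,
\begin{equation}
E_{g,e}=\bar E_{g,e}\pm2\,{\rm Re}\Big[\Omega_h^*\Omega_se^{iqR_y}\Big(s_{g,e}Q-\frac{\hbar^2}{4}C\Big)\Big].
\label{mod}
\end{equation}

By Eq.~\eqref{fh2}, $C=C_0+\zeta^*C_1$. By Eq.~\eqref{cross}, at fixed $\zeta$, $Q=Q_0+\eta Q_1$. We choose successively
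\begin{equation}
\zeta^*=-C_0/C_1,\qquad\eta=-Q_0/Q_1 .
\label{choice}
\end{equation}
Then $C=Q=0$, and {\it the second-order site energies are exactly uniform on both sublattices}. The remaining difference $\bar E_e-\bar E_g$ is absorbed by $\delta_L$. The settings~\eqref{choice} depend on the lattice and on $\beta$, but not on $\Omega_h$, $\Omega_s$ or the polarizabilities.

This construction requires $C_1\neq0$ and $Q_1\ne0$, and it must leave $I_h\neq0$. We check these conditions to leading order for a deep lattice, $k_0\sigma_i\ll1$. Placed in the potential $V_e$, the packet $f_sw_g$ lies above the lowest band by
\begin{equation}
\Delta_0=V_1\sin2\kappa\xi ,
\end{equation}
which is the value of $V_e-V_g$ at the site. Its energy spread is of relative order $\kappa\sigma_x$. We may thus replace $G_e$ by $1/\Delta_0$, and the fields by their values at the site. Omitting a common phase $e^{iq\ell/2}$, we obtain
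\begin{equation}
C_0\approx-\frac{\sin2\kappa\xi}{2\Delta_0},\quad C_1\approx\frac{\sin\kappa\xi}{\Delta_0},\quad Q_1\approx-\frac{\sin2\kappa\xi}{2}.
\label{est}
\end{equation}
None of these vanishes for $d/4<\xi<d/3$. With Eqs.~\eqref{gauss} and~\eqref{Ih},
\begin{equation}
\zeta\approx\cos\kappa\xi,\qquad\eta\approx0,\qquad I_h\approx(1-\cos\kappa\xi)\,I_1 .
\end{equation}
For $V_1=3V_0$ this gives $\zeta\approx0.61$ and $I_h\approx0.39\,I_1$. In physical terms, the third standing wave bends the nodal lines of $f_h$ so that they pass through all the sites, as well as through the midpoints of the slanted links.

Equation~\eqref{est} also tells when the extra beams are needed. For $\zeta=0$, the term $C$ modulates the site energies with amplitude
\begin{equation}
\frac{\hbar^2|\Omega_h\Omega_s|}{4V_1}=\frac{|J_1J_2|}{I_hI_sV_1}.
\end{equation}
Four beams, polarized so that $Q=0$, are sufficient when $|J_a|\ll I_hI_sV_1$. The six-beam configuration removes this second-order restriction.

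\section{Three-beam configurations}
\label{three}

\subsection{Staggered flux and half a flux quantum}

Consider three beams polarized along $Ox$, with
\begin{equation}
\Omega=\Omega_0\,e^{ik_0z}+i\,\Omega_1\sin Ky\;e^{ik''z},
\label{stag}
\end{equation}
where $\Omega_0$ and $\Omega_1$ are real. The second term does not contribute on horizontal links, by Eq.~\eqref{par2}. For the hexagon centered at $\bR=(nd,R_y)$ and $a=2,3$, Eqs.~\eqref{par1} and~\eqref{par3} give
\begin{align}
J_a(\bR\pm\bu_a/2)=\tfrac\hbar2\big[&\Omega_0F_2(0,0,k_0)\nonumber\\
&\pm i(-1)^n\Omega_1F_2(0,K,k'')\big].
\end{align}
The moduli are constant, and the flux alternates from one column to the next:
\begin{equation}
\Phi=4(-1)^n\chi,\qquad\tan\chi=\frac{\Omega_1F_2(0,K,k'')}{\Omega_0F_2(0,0,k_0)} .
\end{equation}
Any staggered flux is thus reached by changing an intensity ratio, with no realignment. For $\chi=\pi/4$ we obtain the uniform flux $\alpha=1/2$.

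No light-shift compensation is needed here. The Hamiltonian~\eqref{H1} is invariant under $y\to y+\ell$ and under the glide $(x,y)\to(x+d,\ell/2-y)$. These operations connect all the sites of a sublattice, whose energies are therefore equal to all orders.

\subsection{One third of a flux quantum}

For the last exceptional flux we use the harmonic approximation~\eqref{gauss}. Then $J_a(\bM)=I_a\sum_jB_je^{i\bk_j\cdot\bM}$, where the coefficients $B_j$ are free and do not depend on $a$.

Let ${\bf g}_a=-8\pi\bu_a/(3\ell^2)$. Since $\bu_a^2=\ell^2$ and $\bu_a\cdot\bu_b=-\ell^2/2$ for $a\ne b$, we have ${\bf g}_a\cdot\bu_b/2=2\pi/3$ modulo $2\pi$ for all $a$ and $b$. At any point $\bM$ of $\Lambda/2$, the three waves $e^{i{\bf g}_a\cdot\bM}$ thus take a common value $e^{2\pi is/3}$. The label $s$ increases by one, modulo three, under each step $\bu_b/2$.

Take the in-plane wave vectors $\bk_*$, $\bk_*+{\bf g}_1$ and $\bk_*-{\bf g}_2$. They form an equilateral triangle. We choose $\bk_*$ to center it at the origin, so that they all have length $4\kappa/3<k_0$. Then
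\begin{equation}
J_a(\bM)=I_a\,e^{i\bk_*\cdot\bM}f(s),
\end{equation}
where $f$ is the discrete Fourier transform of the $B_j$, and hence an arbitrary function on $\{0,1,2\}$. For $f(s)\propto e^{\mp2\pi is/9}$ the moduli are constant, and $f^3\propto e^{\mp2\pi is/3}$ is periodic in $s$. Equation~\eqref{flux} gives
\begin{equation}
e^{i\Phi}=\frac{f(s+1)^3}{f(s-1)^3}=e^{\pm2\pi i/3}
\end{equation}
on every hexagon. Table~\ref{tab} collects the results.

\begin{table}[h]
\caption{\label{tab}Smallest number $N$ of beams of one frequency that realizes the Harper model at first order, for nonvanishing form factors. The entry for $\pm1/3$ uses the harmonic approximation; without it we have shown only that $N$ is $3$ or $4$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\alpha$ modulo $1$&$0$&$1/2$&$\pm1/3$&any other value\\
$N$&$1$&$3$&$3$&$4$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Harper model}
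\label{harpermodel}

\subsection{Hamiltonian and hopping imbalance}

Two hopping models on a planar lattice are gauge equivalent if they have the same moduli and the same plaquette fluxes. The configuration of Section~\ref{uni} is therefore described by
\begin{equation}
H=J_h\sum_{\rm horiz.}e^\dagger g+J_s\sum_{\rm slanted}e^{2\pi i\alpha y_m/\ell}\,e^\dagger g+{\rm H.c.},
\label{harper}
\end{equation}
where $e$ and $g$ annihilate atoms at the two ends of a link, $J_h=\hbar|\Omega_hI_h|/2$ and $J_s=\hbar|\Omega_sI_s|/2$.

The ratio $J_h/J_s$ is set by the relative intensity of the two fields, without changing $\alpha$, $\zeta$ or $\eta$. One can thus compensate the distortion of the lattice and reach the graphene point $J_h=J_s$. One can also scan through the merging of the Dirac points at $J_h=2J_s$~\cite{dietl}.

The relative phase of $\Omega_h$ and $\Omega_s$ drops out of Eq.~\eqref{harper}, so it needs to be steady only during one experimental run. If $\Omega_h$ is deliberately multiplied by $e^{-i\omega t}$, the time dependence is removed by giving the $n$th zigzag chain the phase $e^{-in\omega t}$. This leaves a uniform force $\hbar\omega/d$ along $Ox$, suitable for Hall measurements, as in the three-state scheme of~\cite{mueller}.

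\subsection{Absence of drive-induced heating}

Elastic collisions conserve the number of atoms in each internal state. The many-body Hamiltonian $\mathcal H$ is then also time independent in the rotating frame, and its mean value is conserved.

This has a consequence that requires no perturbation theory. Let the two lowest bands of the full operator~\eqref{H1} lie in $[-W,W]$, and the rest of its spectrum above $\Gamma>W$. Let $\mathcal N'$ count how many of the $\mathcal N$ atoms are outside these lowest bands. For repulsive interactions,
\begin{equation}
\mathcal H\ge-W(\mathcal N-\mathcal N')+\Gamma\mathcal N' .
\end{equation}
If the gas starts in the lowest bands with interaction energy $\epsilon$ per atom, then $\langle\mathcal H\rangle\le\mathcal N(W+\epsilon)$. Therefore, at all times,
\begin{equation}
\frac{\langle\mathcal N'\rangle}{\mathcal N}\le\frac{2W+\epsilon}{\Gamma+W}.
\end{equation}
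In the tight-binding regime $W\approx J_h+2J_s$ at most, and $\Gamma\approx\Delta$. Schemes with several frequencies on the same transition, or with a periodic drive, have in general no conserved energy and no such bound. Spontaneous emission, inelastic collisions and technical noise are of course not covered by this argument.

\subsection{Limitations}

The expansion in the field requires $\hbar|\Omega|\ll\Delta$ and $|s_{g,e}||\bm{\mathcal E}|^2\ll\Delta$. At fixed Rabi frequency, the second condition is met by increasing the static magnetic field~\cite{taichenachev}. Superlattice schemes must in addition fit their energy offsets between the coupling and the gap; Ref.~\cite{gerbier} takes $\hbar\Omega=\Delta/30$ for this reason. No such intermediate scale appears here.

As in~\cite{gerbier,gorecka}, the laser-induced hopping must dominate all tunneling beyond nearest neighbors, whether direct or laser assisted. Reversing the sign of the field is equivalent to reversing the sign of $|e\rangle$, so the site energies are even in the field and the hopping amplitudes are odd. With the choice~\eqref{choice}, the first uncompensated terms of the nearest-neighbor model are thus of third order for the hopping and of fourth order for the site energies.

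The price of using a single frequency is interferometric control of the standing waves with respect to the lattice. For instance, a displacement $\delta x$ of $f_s$ adds to the horizontal links a term of relative size about $\kappa\,\delta x\,I_1/I_2$ when $J_h=J_s$. This favors moderate lattice depths and distortions, for which $I_1/I_2$ is not large. We have not computed the band structure numerically, and so do not quote optimal depths or hopping rates.

\subsection{Rectangular lattice}

The four-beam idea also removes the superlattice from the proposal of Gerbier and Dalibard~\cite{gerbier}. There, columns of $|g\rangle$-sites at $x=nd$ alternate with columns of $|e\rangle$-sites at $x=(n+\frac12)d$, and the rows are $d_y=0.38\,\mu$m apart. Take
\begin{equation}
\Omega\propto\big[\cos(\kappa x-\tfrac\pi4)\,e^{iqy}+\sin(\kappa x-\tfrac\pi4)\,e^{-iqy}\big]e^{ik'z}.
\end{equation}
Each overlap density is even in $x$ about the midpoint of its link. The first term therefore drives only the links with the $|e\rangle$-site on the right, and the second only those with the $|e\rangle$-site on the left. Every hop to the right carries the phase $qy$, up to a sign that is constant along a column. The flux is uniform, with $|\alpha|=|q|d_y/2\pi$ adjustable up to $0.56$. This holds at first order; we have not found an analogue of the cancellation~\eqref{choice} for that lattice.

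\section{Conclusion}
\label{sum}

We have shown that two internal states and one laser frequency are enough to realize the honeycomb Harper model at any flux. The superlattice and the four frequencies of~\cite{gorecka} are replaced by two standing waves, whose selectivity is guaranteed by parity. Apart from the fluxes $0$, $1/2$ and $\pm1/3$, no monochromatic configuration with fewer beams exists. With six beams the site energies are also uniform at second order. Since the Hamiltonian is static, the coupling light does not pump energy into an interacting gas, which should help in the preparation of quantum Hall states. It remains open whether the light shifts can be cancelled at every flux with fewer than six beams. Another natural extension is to the fermionic isotopes, whose nuclear spin would allow non-Abelian versions of the scheme.

\end{document}
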